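\documentclass[10pt,preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Computing individual entries of the irreducible representations
of U(d) at square-root cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two exact, deterministic algorithms for group functions, the entries
of an irreducible representation of $\mathrm U(d)$ in the Gelfand--Tsetlin
basis. Let $\lambda$ be a partition of $N$ with $f^\lambda$ standard tableaux.
The first algorithm evaluates any entry in
$2^N(f^\lambda)^{1/2+\varepsilon}\operatorname{poly}(N)$ arithmetic operations.
Its worst case is $(N!)^{1/4+\varepsilon}$, against $N!$ for the enumeration in
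\texttt{GroupFunctions.jl} and $(N!)^{1/2-o(1)}$ for B\"urgisser's algorithm.
It also computes an entry of Young's orthogonal form in
$(f^\lambda)^{1/2+\varepsilon}\operatorname{poly}(N)$ operations. The second
algorithm expands a group function symbolically at polynomial cost per double
coset, which is optimal up to a polynomial factor for a full list of
coefficients. Both algorithms apply to every partition and every pair of states.
\end{abstract}

\maketitle

\section{Statement of need}

A calculation in a large representation of $\mathrm U(d)$ often requires just
one matrix entry. Let $\lambda$ be a partition of $N\ge1$ with at most $d$
rows, and write two Gelfand--Tsetlin (GT) states as semistandard tableaux $S$
and $T$. The entry between them is the group function
\[
 D^{(\lambda)}_{S,T}(U)=\langle S\mid D^{(\lambda)}(U)\mid T\rangle ,
\]
a polynomial of degree $N$ in the entries $u_{ab}$ of $U$.

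In mathematics, these polynomials include the permanent and the determinant.
Their values at permutation matrices include all entries of Young's orthogonal
form of the symmetric group $\Sym_N$. In physics, they are transition
amplitudes for states of mixed exchange symmetry, such as those of partially
distinguishable photons.

Amaro-Alcal\'a and Szyma\'nski~\cite{AS} compute group functions from the
Grabmeier--Kerber formula~\cite{GK}. They model the cost as a polynomial in two
dimensions, multiplied by an enumeration of up to $N!$ permutations. The
dimensions are $d_\lambda$, for $\mathrm U(d)$, and $f^\lambda$, for $\Sym_N$.
They identify large $N$ and large $f^\lambda$ as the practical limits. We remove
the enumeration of permutations. For evaluation, we also reduce the dependence
on $f^\lambda$ to essentially its square root. For symbolic expansion, the cost
per coefficient becomes polynomial in $N$ and $d$.

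\subsection{Similar algorithms}

The best general method for exact evaluation that we know is
B\"urgisser's~\cite{Bur}, which applies $D^{(\lambda)}(U)$ to a vector of length
$d_\lambda$. His accompanying lower bound concerns the whole output vector, so
it does not constrain a single entry. At $d=N$ one has
$d_\lambda\ge f^\lambda$, and the largest $f^\lambda$ is $(N!)^{1/2-o(1)}$.
Dhand, Sanders and de Guise~\cite{DSG} obtain symbolic group functions by
writing the states out as polynomials in boson operators. Fast Fourier
transforms on $\Sym_N$~\cite{CB} give the symbolic expansion in
$N!\operatorname{poly}(N)$ operations when $S$ and $T$ are standard, so that
case of Theorem~\ref{thm:expand} is known.

For entries of Young's orthogonal form, the usual exact method multiplies a
vector of length $f^\lambda$ by sparse matrices. Jordan~\cite{Jor} gives
quantum algorithms for additive approximation, and Havl\'i\v cek and
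Strelchuk~\cite{HS} give a classical one for two-row shapes. Neither yields
exact entries. We know of no earlier exact algorithm that saves a power of
$f^\lambda$ for arbitrary entries.

Special shapes admit faster methods. The shape $(1^N)$ gives determinants. The
shape $(N)$ gives permanents, for which Ryser's $2^N$ bound has recently been
improved~\cite{Cur,Perm}. We claim no gain in evaluating these. B\"urgisser's
algorithm can also remain preferable when $N$ is much larger than $d$.

\section{Results and example use}

Let $\mu$ and $\nu$ be the weights (occupation numbers) of $S$ and $T$, and put
\[
 B_k(\mu)=\prod_a\binom{\mu_a+k-1}{k-1}\le k^N .
\]
Let $\omega$ be the exponent of matrix multiplication over $\mathbb Q$. Costs
count arithmetic operations, including comparisons of rational numbers and all
preprocessing.

\begin{theorem}[Evaluation]\label{thm:eval}
Fix $\varepsilon>0$, and let $(k,\tau)$ be $(2,1/2)$ or $(3,2\omega/9)$. There
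are a constant $C$ and a deterministic algorithm which, given any
$\lambda,S,T,U$, finds a positive rational $Z$ independent of $U$ and evaluates
$\sqrt Z\,D^{(\lambda)}_{S,T}(U)$ in at most
\[
 (N+1)^C\,B_k(\mu)\,(f^\lambda)^{\tau+\varepsilon}
\]
operations. Its constants are rational, and it never tests or divides by a
quantity depending on $U$. The coefficient of any given monomial can be computed
within the same bound without the factor $B_k(\mu)$.
\end{theorem}

For symbolic $U$, the algorithm therefore produces a straight-line program of
this length. When $S$ and $T$ are standard, the coefficients are exactly the
entries of Young's orthogonal form.

Let $\mathcal K(\mu,\nu)$ be the set of nonnegative integer matrices with row
sums $\mu$ and column sums $\nu$. These matrices index the double cosets used
in~\cite{AS}. They also index the monomials $u^K=\prod u_{ab}^{K_{ab}}$ allowed
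by the weights.

\begin{theorem}[Expansion]\label{thm:expand}
All coefficients of $D^{(\lambda)}_{S,T}$ can be computed deterministically in
$|\mathcal K(\mu,\nu)|\,(N+d)^{O(1)}$ operations, as rational multiples of a
common square root of a rational number.
\end{theorem}

Since $f^\lambda\le\sqrt{N!}$, Theorem~\ref{thm:eval} with $k=2$ evaluates every
group function in $O((N!)^{1/4+\varepsilon})$ operations. The gain is not
confined to the worst case. If $d=N$ and $\lambda$ has at most $N/4$ rows, the
hook-content formula gives
\[
 d_\lambda\ge f^\lambda(3N/4)^N/N!\ge 2^Nf^\lambda/(eN).
\]
For all these shapes we save $(f^\lambda)^{1/2-\varepsilon}$ over $d_\lambda$, up
to a polynomial factor. For instance, $\lambda=(N/2,N/2)$ has $d_\lambda=6.75^N$
up to a polynomial factor. One of its group functions now costs $O(2.83^N)$, and
one entry of its Young representation costs $O(1.42^N)$.

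The choice $k=3$ gives the worst case $O((N!)^{\omega/9+\varepsilon})$. The
recent bound $\omega\le9/4$~\cite{OAI,Pass} gives the same exponent as $k=2$,
and any smaller bound would improve it. The case $k=2$ uses no fast matrix
multiplication.

A small case shows how the algorithm represents states. Take $\lambda=(2,1)$,
let $T$ have rows $12$ and $3$, and let $S$ have rows $13$ and $2$. We use two
bosons and one fermion, with one particle in each mode. If $e_t$ has the fermion
in mode $t$, the states are proportional to $\phi_T=2e_3-e_1-e_2$ and
$\phi_S=e_2-e_1$. Their transition amplitude, divided by
$\|\phi_S\|\|\phi_T\|=\sqrt{12}$, is
\[
 D^{(2,1)}_{S,T}=\tfrac{\sqrt3}{2}\bigl[u_{23}(u_{11}u_{32}+u_{31}u_{12})
 -u_{13}(u_{21}u_{32}+u_{31}u_{22})\bigr].
\]

\section{Design choices}

To spend fewer than $f^\lambda$ operations, we must avoid writing a state out in
full. We use one bosonic species for each row that meets the diagonal of
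$\lambda$, and fermionic species for the columns below those rows. Every GT
state then has a short description as a product of matrices. We cut this product
into pieces of equal information content and contract them in an order that
keeps all tables small. The expansion algorithm, given last, projects a single
monomial onto the desired polynomial.

\subsection{Bases and signs}

Let $\mathcal S^\lambda$ be the real irreducible $\Sym_N$-module, with Young's
orthonormal basis $v_R$ indexed by standard tableaux. Let $\gamma_t$ be the
content (column minus row) of the box of $R$ containing $t$, and put
$\rho=\gamma_{t+1}-\gamma_t$ and $J_t=\sum_{s<t}(s\;t)$. Then~\cite{OV}
\begin{equation}\label{eq:young}
 (t\;\,t{+}1)\,v_R=\rho^{-1}v_R+\sqrt{1-\rho^{-2}}\;v_{(t\;t+1)R},
 \qquad J_tv_R=\gamma_tv_R .
\end{equation}
The square root is positive exactly when $(t\;\,t{+}1)R$ is standard. The
sequence of contents determines $R$ among standard tableaux of all shapes. We
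write $\ell$ for the number of inversions of a permutation.

\begin{lemma}\label{lem:sign}
Let $R$ and $R'=wR$ be standard, and let $\ell(\pi)\le\ell(w)$. Then
$\ip{v_{R'}}{\pi v_R}$ is positive if $\pi=w$, and zero otherwise.
\end{lemma}

\begin{proof}
Expand a reduced word for $\pi$ using \eqref{eq:young}. Each resulting tableau
comes from applying a subword to $R$. By the length assumption, only the whole
word can give $R'$, and only if $\pi=w$.

Now $\ell(w)$ counts the pairs of boxes that $R$ and $R'$ order differently. If
$R\ne R'$, one such pair carries consecutive entries of $R$. These boxes share no
row or column, so exchanging their entries keeps $R$ standard and lowers the
count by one. Repeating gives a reduced word for $w$ that passes through standard
tableaux only. Its contribution is a product of positive square roots.
\end{proof}

Let $i_1\le\dots\le i_N$ and $j_1\le\dots\le j_N$ be the sorted entries of $S$
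and $T$. Their stabilisers are the Young subgroups $\Sym_\mu$ and $\Sym_\nu$. A
standard tableau \emph{refines} $T$ if replacing each $t$ by $j_t$ gives $T$. By
Pieri's rule, the span of the $v_R$ with $R$ refining $T$ contains exactly one
line of $\Sym_\nu$-invariant vectors. The exchanges in the preceding proof
connect any two refinements within $\Sym_\nu$. By \eqref{eq:young}, coordinates
of an invariant vector related by one exchange have a positive ratio. The line
therefore contains a unit vector $\Omega_T$ that is positive at every refinement.

By Schur--Weyl duality, the $\Sym_N$-invariants of
$(\mathbb C^d)^{\otimes N}\otimes\mathcal S^\lambda$ carry $D^{(\lambda)}$. With
$\nu!=\prod_a\nu_a!$, they have the orthonormal basis
\[
 |T\rangle=(N!\,\nu!)^{-1/2}\sum_{\pi\in\Sym_N}
 \pi|j_1,\dots,j_N\rangle\otimes\pi\Omega_T .
\]
Let $\alpha$ be the shape formed by the entries at most $n$ in $T$. The vector
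$\Omega_T$ is $\alpha$-isotypic for $\Sym_{|\alpha|}$, so $|T\rangle$ is
$\alpha$-isotypic for $\mathrm U(n)$. Hence this is a GT basis. Taking matrix
elements gives the formula of~\cite{GK} in the form
\begin{equation}\label{eq:gk}
 D^{(\lambda)}_{S,T}(U)=\frac1{\sqrt{\mu!\,\nu!}}\sum_{\pi\in\Sym_N}
 \ip{\Omega_S}{\pi\Omega_T}\prod_{t=1}^Nu_{i_{\pi(t)},j_t}.
\end{equation}
The permutations producing $u^K$ form a double coset of size $\mu!\,\nu!/K!$,
where $K!=\prod K_{ab}!$. For any $\pi$ in it,
\begin{equation}\label{eq:coef}
 [u^K]\,D^{(\lambda)}_{S,T}=\frac{\sqrt{\mu!\,\nu!}}{K!}\,
 \ip{\Omega_S}{\pi\Omega_T}.
\end{equation}
The entries of the simple raising operators are coefficients with $\pi=1$. They
are nonnegative, so our signs follow the usual GT convention.

\subsection{Colours and their cost}

Let $h$ be the side of the largest square in $\lambda$. Assign an \emph{even}
colour $c$ to each of the first $h$ rows, and let $\kappa_c$ be the length of
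that row. Assign an \emph{odd} colour $c$ to each column extending below row $h$,
and let $\kappa_c$ count its boxes below that row. Order the rows from the top,
followed by the columns from the left. There are at most $2h$ colours, and
$\sum_c\kappa_c=N$. Put
\[
 H=\sum_c\kappa_c\ln\frac N{\kappa_c},\qquad
 \Gamma=\prod_c\binom{\kappa_c+2h}{2h}.
\]
The \emph{type} $\theta$ of a word in the colours lists their multiplicities. Its
\emph{load} is $\sum_c\theta_c\ln(N/\kappa_c)$. If letters are drawn independently
with probabilities $\kappa_c/N$, a given word of load $w$ has probability
$e^{-w}$. Therefore
\begin{equation}\label{eq:count}
 \text{a type of load $w$ contains at most $e^w$ words.}
\end{equation}
The number of types $\theta\le\kappa$ is $\prod_c(\kappa_c+1)$, which lies
between $N+1$ and $\Gamma$. Thus $\Gamma^{O(1)}$ absorbs polynomial factors in
$N$, including the cost of indexing a word.

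\begin{lemma}\label{lem:size}
We have $e^H\le\Gamma^4f^\lambda$. For every $\delta>0$ there is a constant
$C_\delta$ such that $\Gamma\le(N+1)^{C_\delta}(f^\lambda)^\delta$ for all
$\lambda$.
\end{lemma}

\begin{proof}
We bound the hook lengths in three regions. To the right of the square, legs are
shorter than $h$, so the row of colour $c$ has hook product at most
$\kappa_c!/h!$. Below the square, arms are shorter than $h$, so the column of
colour $c$ has hook product at most $\kappa_c!\binom{\kappa_c+h}h$. A box $(a,b)$
of the square has hook length at most
\[
 h+\lambda_a+(\lambda'_b-h)\le
 h\Bigl(1+\frac{\lambda_a}h\Bigr)\Bigl(1+\frac{\lambda'_b-h}h\Bigr),
\]
where $\lambda'_b$ is the length of column $b$. The square thus contributes at
most $h^{h^2}\prod_c(1+\kappa_c/h)^h\le h^{h^2}\Gamma$. Also
$h^{h^2}/(h!)^h\le e^{h^2}\le\binom{3h}{h}^h\le\Gamma$. The hook formula gives
$f^\lambda\ge\Gamma^{-3}N!/\prod_c\kappa_c!$. The first claim now follows from
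$N!\ge(N/e)^N$, $m!\le em(m/e)^m$ and $em\le\binom{m+2}2$ for integers $m\ge1$.

For the second claim, $\Gamma\le(N+1)^{4h^2}$ settles every bounded range of $h$.
Suppose that $h\ge4$, so $N\ge h^2\ge16$. Set aside one colour of largest
multiplicity. The others have $\kappa_c\le N/2$. If their multiplicities sum to
$n$, then $H\ge n\ln2$. At least $h-1$ of them have $\kappa_c\ge h$. On
$[h,N/2]$ the concave function $x\ln(N/x)$ is at least $\frac h2\ln N$, as its
endpoint values show. Hence $H\ge\frac14h^2\ln N$.

We have $\binom{a+b}a=\sum_m\binom am\binom bm\le\sum_m(ab)^m/m!^2\le
e^{2\sqrt{ab}}$. Apply this to the colours not set aside, and use
Cauchy--Schwarz:
\[
 \ln\Gamma\le2h\ln(N+1)+4h\sqrt n
 \le\Bigl(\frac{16}h+\frac{10}{\sqrt{\ln N}}\Bigr)H .
\]
Put $\eta=\delta/(1+4\delta)$. Once $h$ exceeds a constant depending on $\delta$,
we obtain $\Gamma\le e^{\eta H}\le(\Gamma^4f^\lambda)^\eta$, that is,
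$\Gamma\le(f^\lambda)^\delta$.
\end{proof}

\subsection{States as matrix products}

Introduce variables $z_{t,c}$ for positions $1\le t\le N$ and colours $c$. Two
variables anticommute if both colours are odd, and commute otherwise. For a
colouring $x$ of a set of positions, let $z_x=\prod_tz_{t,x(t)}$, with the
positions in increasing order. Let $\mathcal T_t$ have as orthonormal basis the
$z_x$ for colourings of $\{1,\dots,t\}$. The group $\Sym_t$ acts orthogonally on
it by relabelling positions.

The part $W$ of $\mathcal T_N$ of type $\kappa$ is generated by the monomial $z_0$
of the sorted colouring. It is induced from the character $\chi$ of $\Sym_\kappa$
that is trivial on even colours and alternating on odd colours. By Pieri's rule,
the multiplicity of $\mathcal S^\lambda$ in $W$ counts the ways to build $\lambda$
from horizontal strips of the even sizes, followed by vertical strips of the odd
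sizes. The first $a\le h$ strips lie in the first $a$ rows, and so fill them. The
vertical strips likewise fill the remaining columns in order. The multiplicity is
therefore one.

Let $\iota:\mathcal S^\lambda\to W$ be an equivariant isometry. Let $R_0$ be the
tableau that numbers the first $h$ rows in turn, and then the remaining columns
in turn. Both $v_{R_0}$ and the nonzero vector $\iota^*z_0$ transform by $\chi$.
They are proportional by Frobenius reciprocity, and we choose the sign of $\iota$
to make the ratio positive. Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:phase}
 \ip{wz_0}{\iota v_R}>0\qquad\text{for every standard }R=wR_0 .
\end{equation}

A \emph{chain} on an interval of positions is an ordered product $\prod_tM_t$,
where $M_t=\sum_cM_t(c)z_{t,c}$, the $M_t(c)$ are rational matrices, and the
product is $1\times1$. Its \emph{width} is the largest matrix dimension.
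Equivalently, it is the sum over source-to-sink paths in a layered graph whose
edges in layer $t$ carry multiples of the $z_{t,c}$.

\begin{lemma}\label{lem:chain}
In $\Gamma^{O(1)}$ operations one can construct a chain of width $\Gamma^{O(1)}$
for a positive multiple $\phi_T$ of $\iota\Omega_T$, and compute $\|\phi_T\|^2$.
\end{lemma}

\begin{proof}
Choose $R$ refining $T$, with contents $\gamma_t$. Let $Y_t\subseteq\mathcal T_t$
be the space on which $J_s=\gamma_s$ for all $s\le t$. By \eqref{eq:young}, its
dimension is the multiplicity of $\mathcal S^\alpha$ in $\mathcal T_t$, where
$\alpha\subseteq\lambda$ is the shape of the first $t$ entries of $R$. By Pieri's
rule, this is at most the number of colourings of $\alpha$ that increase weakly
along rows and columns. Such a colouring is determined by the multisets of colours
in the first $h$ rows and in the column parts below them. Hence
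$\dim Y_t\le\Gamma$.

For $y\in\mathcal T_t$ and $s\le t$, write $y=\sum_ay_{s,a}z_{s,a}$, with $y_{s,a}$
free of position $s$. Define $F_{ab}y=\sum_{s\le t}y_{s,a}z_{s,b}$. These operators
commute with $\Sym_t$, so they preserve $Y_t$. Write $|c|\in\{0,1\}$ for the parity
of a colour. For $y\in\mathcal T_{t-1}$, reordering the variables gives
\begin{align*}
 J_t(yz_{t,b})&=\sum_a(-1)^{|a||b|}(F_{ab}y)\,z_{t,a},\\
 F_{ab}(yz_{t,c})&=\delta_{ac}\,yz_{t,b}
   +(-1)^{(|a|+|b|)|c|}(F_{ab}y)\,z_{t,c}.
\end{align*}
Start from $Y_0$, spanned by $1$, with $F_{ab}=0$. Suppose that the matrices of the
$F_{ab}$ in a basis of $Y_{t-1}$ are known. The first identity gives the matrix of
$J_t-\gamma_t$ on $\bigoplus_cY_{t-1}z_{t,c}$, whose kernel is $Y_t$. Gaussian
elimination over $\mathbb Q$ gives a basis $\mathbf y_t=\mathbf y_{t-1}M_t$ of it.
The second identity gives the new matrices of the $F_{ab}$. All matrices have order
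at most $2h\Gamma$, and no basis vector is expanded into monomials.

The operator $F_{cc}$ counts colour $c$. The equations $F_{cc}y=\kappa_cy$ therefore
select the line of $\iota v_R$ in $Y_N$. Take a rational solution $y\ne0$, and absorb
its coordinate column into $M_N$. One coefficient of $y$ is a product of $N$
matrices, so \eqref{eq:phase} lets us make $y$ a positive multiple of $\iota v_R$.

Set $\phi_T=\sum_{\sigma\in\Sym_\nu}\sigma y$. This is a positive multiple of
$\iota\Omega_T$, because $\ip{\Omega_T}{v_R}>0$. The sum acts separately on each
block of positions with equal $j_t$. On one block, it annihilates $z_x$ if $x$
repeats an odd colour. Otherwise, if $x$ has type $\theta$, it sends $z_x$ to
\[
 \theta!\sum_{x'\text{ of type }\theta}
 \operatorname{sg}(x)\operatorname{sg}(x')\,z_{x'},
\]
where $\operatorname{sg}$ is the sign of the permutation that sorts the odd letters.

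To obtain a chain, let each edge read a letter of $x$, with its old coefficient, and
write a letter of $x'$. Store at each node the types read and written so far in the
current block. Only types at most $\kappa$ are needed. They determine the sign
contributed by the next letters. At the end of a block, require equal types with no
repeated odd colour, multiply by $\theta!$, and reset the stored types. The width
grows by at most $\Gamma^2$. Finally, the squared norm of any chain is
$\prod_t\sum_cM_t(c)\otimes M_t(c)$.
\end{proof}

The load of a word may be concentrated in a short interval. We therefore let the
cuts depend on the word.

\begin{lemma}\label{lem:cut}
Fix $p\ge1$. In $\Gamma^{O(p)}$ operations, $\phi_T$ can be written as a sum of
$\Gamma^{O(p)}$ products $\phi_1\cdots\phi_p$. The factors are chains of width
$\Gamma^{O(1)}$ on consecutive, possibly empty, intervals. Each has a single type,
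of load at most $H/p+\ln N$.
\end{lemma}

\begin{proof}
Store at each node the type of the prefix, and keep only paths of total type
$\kappa$. This preserves $\phi_T$ and multiplies the width by at most $\Gamma$. On
each path, mark the first node with prefix load at least $aH/p$, for
$a=1,\dots,p-1$. These comparisons are exact, since loads are logarithms of rational
numbers. Group the paths by their $\Gamma^{O(p)}$ possible sequences of marks.

For a possible sequence, the only condition on the $a$th segment, $a<p$, is that its
nodes before the last have prefix load below $aH/p$. We impose this by deleting
nodes. The segments are then independent, so the sum over the group factors.
Coinciding marks give the factor $1$. A nonempty $a$th segment starts at load at
least $(a-1)H/p$. It ends at load at most $aH/p+\ln N$, since a letter has load at
most $\ln N$.
\end{proof}

\subsection{Evaluating an entry}

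The saving comes from the following contraction. In it, the constant in $O(1/p)$ is
absolute.

\begin{lemma}\label{lem:pair}
Fix $p$, and let $(k,\tau)$ be as in Theorem~\ref{thm:eval}. Let $X_1,\dots,X_k$
partition the positions. For each $a$, let $L_a$ be a linear combination of the
$z_x$ over colourings of $X_a$ of one type, whose load is at most $H/k+\ln N$. Given
the coefficient tables of the $L_a$, one can compute $\ip{\phi_S}{L_1\cdots L_k}$ in
$O\bigl(\Gamma^{O(p)}e^{(\tau+O(1/p))H}\bigr)$ operations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $\phi_S$, and consider one product $\xi_1\cdots\xi_p$,
on intervals $I_1,\dots,I_p$. By \eqref{eq:count}, we can tabulate each $\xi_b$ in
$\Gamma^{O(1)}e^{H/p}$ operations. Let $x_{ab}$ denote a colouring of the cell
$X_a\cap I_b$. Fix the type of every cell, consistently with the types of the $L_a$
and $\xi_b$. There are at most $\Gamma^{kp}$ choices, and we sum over them. The loads
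$w_{ab}$ of the cells satisfy
\begin{equation}\label{eq:loads}
 \sum_bw_{ab}\le H/k+\ln N,\qquad \sum_aw_{ab}\le H/p+\ln N,
\end{equation}
and $x_{ab}$ takes at most $e^{w_{ab}}$ values.

Let $l_a$ be the coefficient of $z_{x_{a1}}\cdots z_{x_{ap}}$ in $L_a$, and $m_b$ the
coefficient of $z_{x_{1b}}\cdots z_{x_{kb}}$ in $\xi_b$. These are table entries
multiplied by explicit sorting signs. Reordering whole cells introduces a sign that
depends only on their types. Up to this one known sign, the required contribution is
\begin{equation}\label{eq:network}
 \sum_{(x_{ab})}\ \prod_{a=1}^kl_a(x_{a1},\dots,x_{ap})
 \prod_{b=1}^pm_b(x_{1b},\dots,x_{kb}).
\end{equation}

\emph{Case $k=2$.} Start with the table $l_1$. Multiplying by $m_b$ and summing over
$x_{1b}$ replaces the index $x_{1b}$ by $x_{2b}$. Do this first for all $b$ with
$w_{2b}\le w_{1b}$, and then for the others. The total load of the current indices
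first falls from $\sum_bw_{1b}$, and then rises to $\sum_bw_{2b}$. By
\eqref{eq:loads}, every intermediate table has at most $Ne^{H/2}$ entries. Each
replacement costs $O(N^2e^{H/2+H/p})$ operations. A scalar product with $l_2$
completes the calculation.

\emph{Case $k=3$.} We divide the intervals into three balanced groups. Consider the
polytope of $r_{bg}\ge0$, with $1\le b\le p$ and $1\le g\le3$, defined by
\[
 \sum_gr_{bg}=1\quad\text{for all }b,\qquad
 \sum_br_{bg}w_{ab}=\frac13\sum_bw_{ab}\quad\text{for all }a,g.
\]
It contains the point $r_{bg}=1/3$. A vertex has at most $p+9$ nonzero coordinates,
so it splits at most nine intervals between groups. Assign those intervals
arbitrarily. For each $a$, every group then has load at most
$H/9+9H/p+10\ln N$. Such a grouping can be found among the $3^p$ possibilities.

Multiply the $m_b$ within each group, and merge the corresponding indices. Now
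\eqref{eq:network} has nine indices, each with at most
$n=\lceil N^{10}e^{H/9+9H/p}\rceil$ values. For each $a$, contract $l_a$ with the
merged table $m_a$ over $x_{aa}$. This is a product of an $n^2\times n$ matrix and
an $n\times n^2$ matrix. The result depends on the two pairs $(x_{ab},x_{ba})$ with
$b\ne a$. The remaining sum is thus the trace of a product of three $n^2\times n^2$
matrices. All of this takes $O(n^{2\omega+1/p})$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Construct $\phi_S$ and $\phi_T$ by Lemma~\ref{lem:chain}, and set
$Z=\mu!\,\nu!\,\|\phi_S\|^2\|\phi_T\|^2$. Let $A$ be the algebra homomorphism
$z_{t,c}\mapsto\sum_su_{i_s,j_t}z_{s,c}$. Write $[\psi]_X$ for the part of $\psi$ that
uses each position in $X$ once, and no others. Expanding the substitution and
comparing with \eqref{eq:gk} gives
\[
 \sqrt Z\,D^{(\lambda)}_{S,T}(U)=\ip{\phi_S}{[A\phi_T]_{\{1,\dots,N\}}}.
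\]
Cut $\phi_T$ into $k$ pieces by Lemma~\ref{lem:cut}. Each of the $\Gamma^{O(1)}$
products $\phi_1\cdots\phi_k$ contributes
\begin{equation}\label{eq:split}
 \sum_{X_1\sqcup\dots\sqcup X_k=\{1,\dots,N\}}
 \ip{\phi_S}{[A\phi_1]_{X_1}\cdots[A\phi_k]_{X_k}} .
\end{equation}
For $\sigma\in\Sym_\mu$ we have $\sigma\phi_S=\phi_S$ and
$\sigma[A\psi]_X=[A\psi]_{\sigma X}$. A summand therefore depends only on the
$\Sym_\mu$-orbit of $(X_1,\dots,X_k)$. There are $B_k(\mu)$ orbits, and their sizes
are products of multinomial coefficients.

It remains to supply the tables for Lemma~\ref{lem:pair}. Let $v$ be a node on a
source-to-sink path of $\phi_a$, and let $\psi_v$ be the sum over paths from the
source to $v$. Since nodes record prefix types, $\psi_v$ has one type, of load at
most $H/k+\ln N$. Summing over the edges $v'\to v$, with labels $m\,z_{t,c}$, gives
\[
 [A\psi_v]_X=\sum_{v'\to v}\ \sum_{s\in X}
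 m\,u_{i_s,j_t}\,[A\psi_{v'}]_{X\setminus\{s\}}\,z_{s,c}.
\]
Run this recurrence for one set in each of the $B_2(\mu)$ orbits of subsets, and
obtain any other set by relabelling. By \eqref{eq:count}, the cost is
$B_2(\mu)\Gamma^{O(1)}e^{H/k}$. Note that $B_2\le B_k$ and $1/k\le\tau$.

Apply Lemma~\ref{lem:pair} once per orbit in \eqref{eq:split}. By the first part of
Lemma~\ref{lem:size}, the total cost is
\[
 O\bigl(B_k(\mu)\,\Gamma^{O(p)}(f^\lambda)^{\tau+O(1/p)}\bigr).
\]
Choose $p$ so that the $O(1/p)$ term is at most $\varepsilon/2$. Then choose $\delta$
in Lemma~\ref{lem:size} so that
$\Gamma^{O(p)}\le(N+1)^{O(1)}(f^\lambda)^{\varepsilon/2}$. This gives the stated
bound. Quantities depending on $U$ undergo only ring operations.

For one coefficient, \eqref{eq:coef} reduces the task to $\ip{\phi_S}{\pi\phi_T}$.
Cut $\phi_T$ as before, tabulate $L_a=\pi\phi_a$, and apply Lemma~\ref{lem:pair}.
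Each product now determines a single partition $(X_a)$, so the factor $B_k(\mu)$ is
absent.
\end{proof}

\subsection{Expanding an entry}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Let $\mathcal P$ be the span of the $u^K$ with $K\in\mathcal K(\mu,\nu)$. Make these
monomials orthogonal, with $\|u^K\|^2=K!$. By \eqref{eq:coef} and Schur orthogonality
on $\Sym_N$, the group functions of all shapes with weights $(\mu,\nu)$ are
orthogonal, and
\begin{equation}\label{eq:norm}
 \|D^{(\lambda)}_{S,T}\|^2=\sum_\pi\ip{\Omega_S}{\pi\Omega_T}^2=N!/f^\lambda .
\end{equation}
By the Robinson--Schensted--Knuth correspondence, they form a basis of $\mathcal P$.

\emph{A starting monomial.} We claim that $u^{K_0}=\prod_bu_{S(b),T(b)}$, with the
product over the boxes of $\lambda$, has a positive coefficient in
$D^{(\lambda)}_{S,T}$. Number the boxes in lexicographic order of
$(T(b),S(b),\text{column})$ to obtain $R$. Use $(S(b),T(b),\text{column})$ to obtain
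$R'=wR$. These standard tableaux refine $T$ and $S$, and $w$ produces $u^{K_0}$. They
order two boxes differently exactly when $S$ and $T$ order them strictly and
oppositely. Every pair of refinements disagrees on those boxes, so the permutation
relating it has length at least $\ell(w)$. Expand $\ip{\Omega_S}{w\Omega_T}$ over
pairs of refinements. By Lemma~\ref{lem:sign}, all terms are nonnegative, and the
term of $(R',R)$ is positive. The claim follows from \eqref{eq:coef}. In particular,
$u^{K_0}$ has a nonzero component along $D^{(\lambda)}_{S,T}$.

\emph{Filters.} The operators $E_{ab}=\sum_ru_{ra}\,\partial/\partial u_{rb}$ act on
the second tableau of a group function as the generators of $\mathfrak{gl}_d$. Fix
$n\le d$, and put $G_0=n$ and
\[
 G_m=\sum_{a_1,\dots,a_m\le n}E_{a_1a_2}E_{a_2a_3}\cdots E_{a_ma_1}.
\]
Consider a basis function whose second tableau has its entries at most $n$ in the
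shape $\alpha$. Set $l_a=\alpha_a+n-a$ and
$Q(t)=\prod_{a=1}^n(t-l_a)=\sum_mq_mt^{n-m}$. The Perelomov--Popov
formula~\cite{PP,Mol} states that the $G_m$ act on this function by scalars
satisfying
\[
 Q(t-1)=Q(t)\Bigl(1-\sum_{m\ge0}G_mt^{-m-1}\Bigr).
\]
We have $q_0=1$, and comparing coefficients of $t^{n-m-1}$ gives
\begin{equation}\label{eq:newton}
 m\,q_m=\sum_{s=0}^{m-1}
 \Bigl((-1)^{m-s}\binom{n-s}{m+1-s}-G_{m-s}\Bigr)q_s,\qquad1\le m\le n .
\end{equation}
Use this recurrence to define the $q_m$, and hence $Q(t)$, as operators on
$\mathcal P$. The eigenvalue of $Q(t)$ on the basis function is $\prod_a(t-l_a)$.

The $l_a$ form an $n$-element subset of $\{0,\dots,N+n-1\}$, and this subset
determines $\alpha$. Multiply the operators $Q(t)$ over the $N$ values of $t$ in this
range that lie outside the subset belonging to $T$. The product is nonzero on a basis
function exactly when its shape $\alpha$ agrees with that of $T$. Apply these products
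to $u^{K_0}$ for $n=1,\dots,d$. Since \eqref{eq:gk} gives
$D^{(\lambda)}_{S,T}(U^\top)=D^{(\lambda)}_{T,S}(U)$, the transposed operators select
$S$ in the same way. The result is a nonzero multiple $P$ of $D^{(\lambda)}_{S,T}$
with rational coefficients. By \eqref{eq:norm},
\[
 D^{(\lambda)}_{S,T}=\operatorname{sgn}\bigl([u^{K_0}]P\bigr)
 \sqrt{\frac{N!}{f^\lambda\|P\|^2}}\;P ,
\]
and $N!/f^\lambda$ is the product of the hook lengths.

\emph{Cost.} By \eqref{eq:newton}, applying $Q(t)$ to a polynomial takes $O(d^2)$
applications of operators $G_m$ with $m\le d$. To apply $G_m$ to $F\in\mathcal P$, set
$F^{(0)}_{ab}=\delta_{ab}F$ and $F^{(s)}_{ab}=\sum_{c\le n}E_{ac}F^{(s-1)}_{cb}$. Then
$G_mF=\sum_{a\le n}F^{(m)}_{aa}$. The monomials of $F^{(s)}_{ab}$ have row sums $\mu$,
and their column sums are $\nu$ with one unit moved from $b$ to $a$. If $a\ne b$,
column $a$ is nonzero, and moving a unit back within one row gives an element of
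$\mathcal K(\mu,\nu)$. Every intermediate polynomial thus has at most
$d\,|\mathcal K(\mu,\nu)|$ monomials. The calculation applies $(N+d)^{O(1)}$ operators
$E_{ab}$, each at polynomial cost per monomial.
\end{proof}

\section{Availability}

The algorithms have not been implemented, and we report no timings.
Theorem~\ref{thm:eval} is asymptotic: the constant $C$ grows as $\varepsilon$
decreases, and we have not optimised it. We do not claim that the exponent $1/2$ is
optimal.

\section{AI usage disclosure}

An AI model developed the arguments and wrote this manuscript. No code was run, and
the proofs have not been machine-checked.

\section{Acknowledgements}

The problem comes from~\cite{AS}, and the proofs use several established ideas.
Realising $\mathcal S^\lambda$ with even and odd colours is the duality of Berele and
Regev~\cite{BR} and Sergeev~\cite{Ser}. Coupling one particle at a time underlies the
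Schur transform~\cite{BCH}. Matrix product states have been used for
permutation-symmetric qubit systems~\cite{ABKL} and for characters~\cite{BGHS}.
Related algorithmic ideas include counting in halves~\cite{BHKK}, pairing polynomials
through their partial derivatives~\cite{BP}, and choosing contraction
orders~\cite{MS}. The case $k=3$ uses rounding in the manner of Beck and
Fiala~\cite{BF}, and a reduction to triangles in the manner of Ne\v set\v ril and
Poljak~\cite{NP}. Filtering with Casimir operators goes back to L\"owdin~\cite{Low},
and $Q(t)$ is a form of the Capelli determinant~\cite{Mol}.

\end{document}
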